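\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{\operatorname{Aut}}
\def\Der{\operatorname{Der}}
\def\LND{\operatorname{LND}}
\def\Frac{\operatorname{Frac}}
\def\tr{\operatorname{tr}}
\def\alg{\mathrm{alg}}
\def\id{\mathrm{id}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\K{{\mathbb K}}
\def\G{{\mathbb G}}
\def\uu{{\mathfrak u}}
\def\m{{\mathfrak m}}
\def\U{{\mathcal U}}
\def\eps{\varepsilon}
\newcommand{\name}[1]{\textsc{#1\/}}

\begin{document}

\title[When is $\Aut_{\alg}(X)$ nested?]{When is $\Aut_{\alg}(X)$ nested? A short proof}
\author{Claude}
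\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Aut_{\alg}(X)$ be the group generated by the connected algebraic groups of automorphisms of an affine variety $X$. Perepechko and Regeta showed that it is nested exactly when the $\G_a$-actions on $X$ commute, and determined its structure in that case. We give a short proof of their theorem by linear algebra in the coordinate ring, without completions or Lie algebras of ind-groups. An example shows that a requirement left implicit in one of their conditions cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of an affine variety need not form an algebraic group: the shears $(x,y)\mapsto(x+P(y),y)$ of the plane already depend on infinitely many parameters. They do form an \emph{ind-group} in the sense of \name{Shafarevich} \cite{Sh66}, see \cite[Section 5]{FK}. The ind-groups closest to algebraic groups are the \emph{nested} ones, which are direct limits of algebraic subgroups.

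We work over an algebraically closed field $\K$ of characteristic zero, with additive group $\G_a$ and multiplicative group $\G_m$. Let $X$ be an irreducible affine variety. The $\G_a$-actions on $X$ generate a subgroup $\U(X)$ of $\Aut(X)$, and the connected algebraic subgroups generate a subgroup $\Aut_{\alg}(X)$. An automorphism is \emph{algebraic} if it lies in an algebraic subgroup. A subgroup is \emph{unipotent} if each of its elements comes from a $\G_a$-action.

Following work on surfaces by \name{Kovalenko}, \name{Perepechko} and \name{Zaidenberg} \cite{KPZ}, \name{Perepechko} and \name{Regeta} obtained the next result \cite[Theorem 1.3]{PR}.

\begin{theorem}\label{main}
For an irreducible affine variety $X$, these conditions are equivalent:
\begin{enumerate}[(1)]
\item the group $\U(X)$ is abelian;
\item every element of $\Aut_{\alg}(X)$ is algebraic;
\item $\Aut_{\alg}(X)$ is a closed nested ind-subgroup of $\Aut(X)$;
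\item $\U(X)$ is a closed unipotent subgroup of $\Aut(X)$, and $\Aut_{\alg}(X)=\TT\ltimes\U(X)$ for some (equivalently, every) maximal torus $\TT\subset\Aut(X)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The word ``unipotent'' is not printed in condition (4) of \cite{PR}, although a requirement of this kind appears in the later result \cite[Theorem 1.1(3)]{PR2}. Without it, (4) does not imply the other conditions, as Example~\ref{ex:four} shows. Our proof applies equally if the word is replaced by ``abelian'', ``nested'', or ``consisting of algebraic elements''.
\end{remark}

Recently \name{Perepechko} \cite{Pe} proved that under these conditions $\Aut_{\alg}(X)$ is the whole neutral component of $\Aut(X)$. Both \cite{Pe} and \cite{PR2} use Theorem~\ref{main} as an input. \name{Chunaev} and \name{Evdokimova} \cite[Theorem 3.11]{CE} extended the method of \cite{PR} to show that maximal tori are conjugate in certain closed subgroups of $\Aut(X)$. We know of no proof of the whole theorem other than the original one. Our aim is to simplify each of its three steps.

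\begin{itemize}
\item \emph{Finding a non-algebraic element.} As in \cite{PR}, we multiply two unipotent automorphisms. There the factors are constructed in formal power series, using the Cohen structure theorem and a result of \name{Miyanishi} on completions of invariant rings, and lowest terms are then followed through all iterates. We write the factors down and compute one trace. The new point is to use two fixed points instead of one.
\item \emph{Decomposing the group.} In \cite{PR} and \cite{CE} one works in the Lie algebra of $\Aut(X)$, applies the Jordan decomposition of locally finite derivations, attaches tori to their semisimple parts, and integrates an inclusion of Lie algebras. We conjugate each $\G_m$-subgroup into $\TT$ by an explicit automorphism, which makes these steps unnecessary. We keep two computations with graded derivations, which are due to \name{Flenner} and \name{Zaidenberg} \cite{FZ} and are also used in \cite{PR}, and we prove both in full.
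\item \emph{Closedness.} As in \cite{PR}, we evaluate automorphisms on a single function. Taking a local slice for this function turns the degree estimates of \cite{PR} into the injectivity of a linear map.
\end{itemize}

The proof relies only on the standard facts recalled in Section~\ref{sec:prelim}. The examples are not part of it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Derivations and gradings}
Put $A={\mathcal O}(X)$. We identify $\Aut(X)$ with the automorphism group of the $\K$-algebra $A$ by $g\mapsto(g^{-1})^*$. A linear operator on $A$ is \emph{locally finite} if $A$ is a union of finite-dimensional stable subspaces. It is \emph{locally nilpotent} if every element of $A$ is killed by some power of it. We write $\LND(X)$ for the set of locally nilpotent derivations (LNDs) of $A$.

The $\G_a$-actions on $X$ are the maps $t\mapsto\exp(t\partial)$ with $\partial\in\LND(X)$. Since $\partial=\log\exp\partial$, two LNDs commute if and only if their exponentials do. So $\U(X)$ is abelian if and only if all LNDs commute.

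If $\partial\in\LND(X)$ and $f\in\ker\partial$, then $f\partial\in\LND(X)$. A nonzero LND $\partial$ has a \emph{local slice}, that is, an element $s$ with $\partial s\ne0$ and $\partial^2s=0$. Inverting the nonzero elements of $\ker\partial$ turns $A$ into the polynomial ring $F[s]$ over $F=\Frac(\ker\partial)$, see \cite[Principle 11]{Fr}. The next lemma is well known, cf.\ \cite[Principle 12]{Fr} and \cite[Lemma 2.2]{PR}.

\begin{lemma}\label{lem:kernels}
Let $\partial_1,\partial_2$ be nonzero LNDs.
\begin{enumerate}[(a)]
\item If $\ker\partial_1\subset\ker\partial_2$, then $[\partial_1,\partial_2]=0$.
\item If $\U(X)$ is abelian, then $\ker\partial_1=\ker\partial_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Form the ring $F[s]$ for $\partial_1$. Each $\partial_i$ extends to an $F$-linear LND $P_i(s)\frac{d}{ds}$ of it. If $P_i$ were nonconstant, this derivation would never lower the degree of a nonconstant polynomial, so no power of it would kill $s$. Hence $P_1,P_2\in F$, and the derivations commute.

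(b) For $f\in\ker\partial_1$ we have $0=[\partial_2,f\partial_1]=\partial_2(f)\partial_1$, so $f\in\ker\partial_2$. The other inclusion follows by symmetry.
\end{proof}

A torus $T\subset\Aut(X)$ grades $A$ by its character lattice $\ZZ^r$. Since $A$ is finitely generated, every derivation $\delta$ is a finite sum of homogeneous derivations $\delta_\chi$, where $\delta_\chi(A_\mu)\subset A_{\mu+\chi}$. This is the weight decomposition for the action of $T$ on $\Der(A)$ by conjugation. In particular, a $T$-stable subspace of $\Der(A)$ contains the homogeneous components of its elements. A torus acting faithfully on $X$ has dimension at most $\dim X$, so maximal tori exist.

\subsection{Ind-groups}
The ind-group structure presents $\Aut(X)$ as the union of a chain of affine varieties $H_1\subset H_2\subset\cdots$, each closed in the next. We may assume that $\id\in H_1$. A subset is \emph{closed} if it meets every $H_k$ in a closed set, and an \emph{algebraic subgroup} is a closed subgroup contained in some $H_k$. We use the following facts; see \cite[Sections 2 and 5]{FK} for the first two and \cite[Sections 15, 19 and 22]{Hu} for the third.
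\begin{itemize}
\item[(F1)] For every $f\in A$ and every $k$, the set $H_kf$ spans a finite-dimensional space. In particular, algebraic automorphisms are locally finite on $A$.
\item[(F2)] The algebraic subgroups of $\Aut(X)$ are exactly the images of linear algebraic groups acting regularly on $X$.
\item[(F3)] A connected linear algebraic group is generated by its subgroups isomorphic to $\G_a$ or $\G_m$.
\end{itemize}

A closed subgroup $G$ is \emph{nested} if it is the union of a chain of algebraic subgroups $G_1\subset G_2\subset\cdots$ such that each $G\cap H_k$ lies in some $G_i$. The last clause says that $G=\varinjlim G_i$ as an ind-group. The theorem and its proof remain valid if this clause is omitted.

\section{The case of non-abelian $\U(X)$}

This section is devoted to the following statement.

\begin{proposition}\label{prop:nonalg}
If $\U(X)$ is not abelian, then it contains a non-algebraic element.
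\end{proposition}

Let $\m_p\subset A$ be the maximal ideal of a point $p\in X$, which may be singular. The lemma below uses Krull's intersection theorem in the same way as the classical proof that a reductive group of automorphisms acts faithfully on the tangent space at a fixed point.

\begin{lemma}\label{lem:two-points}
Let an algebraic automorphism $g$ fix points $p$ and $q$. If $g$ acts trivially on $\m_p/\m_p^2$, then all its eigenvalues on $\m_q/\m_q^2$ equal $1$.
\end{lemma}

\begin{proof}
Let $\lambda$ be such an eigenvalue. By (F1), some finite-dimensional $g$-stable subspace of $\m_q$ maps onto $\m_q/\m_q^2$. Hence $gh=\lambda h$ for some nonzero $h\in A$. Since $A$ is a noetherian domain, Krull's theorem gives $k\ge0$ with $h\in\m_p^k\setminus\m_p^{k+1}$. The space $\m_p^k/\m_p^{k+1}$ is spanned by products of $k$ elements of $\m_p/\m_p^2$, so $g$ acts on it trivially. Thus $\lambda=1$.
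\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonalg}]
Take non-commuting LNDs $\partial_1,\partial_2$. By Lemma~\ref{lem:kernels}(a), there exist
\[
a_1\in\ker\partial_1\setminus\ker\partial_2,\qquad a_2\in\ker\partial_2\setminus\ker\partial_1 .
\]
Pick any point $p$, and subtract constants so that $a_1(p)=a_2(p)=0$. Pick a point $q$ at which the nonzero function $a_1a_2\,\partial_1(a_2)\,\partial_2(a_1)$ does not vanish, and rescale so that $a_1(q)=a_2(q)=1$. Put
\[
f_i=a_i^2(a_i-1)\in\ker\partial_i,\qquad u_i=\exp(f_i\partial_i),\qquad g=u_1u_2\in\U(X).
\]
For every $h\in A$ we have
\[
u_ih\equiv h+f_i\,\partial_ih \pmod{f_i^2}.
\]
As $f_i\in\m_p^2\cap\m_q$, both $u_i$ fix $p$ and $q$ and act trivially on $\m_p/\m_p^2$. On $\m_q/\m_q^2$ the automorphism $u_i$ acts as $\id+N_i$, where $N_i$ is induced by $h\mapsto(\partial_ih)(q)\,f_i$. Since $\tr N_i=(\partial_if_i)(q)=0$, on this space
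\[
\tr(g-\id)=\tr(N_1N_2)=(\partial_1f_2)(q)\,(\partial_2f_1)(q)=(\partial_1a_2)(q)\,(\partial_2a_1)(q)\neq0 .
\]
By Lemma~\ref{lem:two-points}, $g$ is not algebraic.
\end{proof}

\begin{example}
On the affine plane the construction gives the product of the shears $(x+y^3-y^2,\,y)$ and $(x,\,y+x^3-x^2)$. Its differential is the identity at the fixed point $(0,0)$ and has trace $3$ at the fixed point $(1,1)$.
\end{example}

\begin{example}\label{ex:four}
We show that the surface $X=\{xy=z^3\}$ satisfies condition (4) with the word ``unipotent'' deleted, but not condition (1). It carries the LNDs
\[
\partial_1=x\frac{\partial}{\partial z}+3z^2\frac{\partial}{\partial y},\qquad
\partial_2=y\frac{\partial}{\partial z}+3z^2\frac{\partial}{\partial x}.
\]
Since $[\partial_1,\partial_2]x=6xz\ne0$, the group $\U(X)$ is not abelian.

Let $N$ be the group generated by all $\exp(r(x)\partial_1)$ and $\exp(r(y)\partial_2)$, where $r$ is a polynomial. Let $\TT$ consist of the maps $(\lambda x,\mu y,\nu z)$ with $\lambda\mu=\nu^3\ne0$. This torus has dimension $2$, so it is maximal. The group $L$ generated by $\TT$ and the involution $x\leftrightarrow y$ normalizes $N$. By a theorem of \name{Makar-Limanov} \cite{ML}, the groups $L$ and $N$ generate $\Aut(X)$. Thus $\Aut(X)=LN$.

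All automorphisms fix the origin; let $\m$ be its ideal. The space $V=\m/\m^2$ has basis $x,y,z$, and $N$ acts on it by maps of the form $(x,y,z+\alpha x+\beta y)$. So $\Aut(X)$ preserves the plane $P\subset V$ spanned by $x$ and $y$. Its representation on $P\oplus V/P$ is trivial on $N$ and faithful on $L$. This gives a homomorphism of ind-groups $\pi\colon\Aut(X)\to L$ which is the identity on $L$ and has kernel $N$. The neutral component of $L$ is $\TT$, so $\pi$ kills every $\G_a$-subgroup and maps every connected algebraic subgroup into $\TT$. Therefore $\U(X)=N=\ker\pi$ is closed, and $\Aut_{\alg}(X)=\TT\ltimes\U(X)$.
\end{example}

\section{The case of abelian $\U(X)$}

Throughout this section $\U(X)$ is abelian and $\TT\subset\Aut(X)$ is an arbitrary maximal torus. A sum of commuting LNDs is an LND. Hence $\uu=\LND(X)$ is a vector space of commuting derivations, stable under conjugation by $\Aut(X)$, and $\exp\colon\uu\to\U(X)$ is a group isomorphism.

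The first lemma goes back to \cite[Lemma 3.1]{FZ}; see also \cite[Theorem 2.1]{AG} and \cite[Lemma 4.1]{PR}.

\begin{lemma}\label{lem:extreme}
Let $A$ be graded by $\ZZ^r$, and let $\delta$ be a locally finite derivation with $\delta\ne\delta_0$. Then some nonzero homogeneous component of $\delta$ is locally nilpotent.
\end{lemma}

\begin{proof}
Among the degrees of the nonzero components of $\delta$, choose $\chi$ of greatest Euclidean length. Then $\chi\neq0$, and a sum of $n$ of these degrees equals $n\chi$ only if all its terms equal $\chi$. So for $f\in A_\mu$ the element $\delta_\chi^nf$ is the component of $\delta^nf$ of degree $\mu+n\chi$. The elements $\delta^nf$ span a finite-dimensional space, in which only finitely many degrees occur. Hence $\delta_\chi^nf=0$ for large $n$.
\end{proof}

A subgroup $S\cong\G_m$ of $\Aut(X)$ defines a grading $A=\bigoplus_{k\in\ZZ}A_k$. Its \emph{Euler derivation} $\eps$ acts on $A_k$ as multiplication by $k$. The conjugation in the next proof is the one used in \cite[Lemmas 2.4 and 3.6]{FZ} and \cite[Lemma 4.2]{PR}. What we add is the second assertion, which leads from derivations straight back to groups.

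\begin{lemma}\label{lem:euler}
For every $\partial\in\uu$ the derivation $\eps+\partial$ is locally finite. Moreover, there is $u\in\U(X)$ such that every automorphism commuting with $\eps+\partial$ centralizes $uSu^{-1}$.
\end{lemma}

\begin{proof}
Write $\partial=\sum_k\partial_k$ in the grading of $S$. Then $[\eps,\partial_k]=k\partial_k$, and $\partial_k\in\uu$ because $\uu$ is $S$-stable. Put
\[
\eta=\sum_{k\ne0}\frac{\partial_k}{k}\in\uu,\qquad u=\exp(-\eta).
\]
The bracket $[\eps+\partial_0,\eta]=\partial-\partial_0$ commutes with $\eta$. Hence $[\eps+\partial_0,\eta^n]=n\eta^{n-1}(\partial-\partial_0)$, and so $[\eps+\partial_0,\exp\eta]=(\exp\eta)(\partial-\partial_0)$. Multiplying by $u$ on the left gives
\[
u(\eps+\partial_0)u^{-1}=\eps+\partial .
\]
Now $\partial_0$ preserves $A_k$, so $\eps+\partial-k$ preserves $u(A_k)$ and is locally nilpotent there. Since $A=\bigoplus_k u(A_k)$, the derivation $\eps+\partial$ is locally finite, and the $u(A_k)$ are its generalized eigenspaces. An automorphism commuting with $\eps+\partial$ preserves each of these spaces, and $uSu^{-1}$ acts on each of them by scalars.
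\end{proof}

\begin{proposition}\label{prop:conj}
For every algebraic subgroup $S\cong\G_m$ of $\Aut(X)$ there is $u\in\U(X)$ with $uSu^{-1}\subset\TT$.
\end{proposition}

\begin{proof}
Decompose the Euler derivation $\eps$ of $S$ in the grading of $\TT$, and delete all locally nilpotent components. What remains is a derivation $\delta\in\eps+\uu$, which is locally finite by Lemma~\ref{lem:euler}. Lemma~\ref{lem:extreme} forces $\delta=\delta_0$, so $\TT$ commutes with $\delta$. By Lemma~\ref{lem:euler}, $\TT$ centralizes $uSu^{-1}$ for some $u\in\U(X)$. Then $\TT\cdot uSu^{-1}$ is a torus by (F2), and it equals $\TT$ by maximality.
\end{proof}

\begin{proposition}\label{prop:structure}
We have $\Aut_{\alg}(X)=\TT\ltimes\U(X)$. Both this group and $\U(X)$ are closed and nested.
\end{proposition}

\begin{proof}
Since $\U(X)$ is normal, $G=\TT\,\U(X)$ is a subgroup of $\Aut_{\alg}(X)$. It contains every $\G_a$-subgroup and, by Proposition~\ref{prop:conj}, every $\G_m$-subgroup. So $G=\Aut_{\alg}(X)$ by (F3). Elements of $\TT$ are diagonalizable on $A$, while elements of $\U(X)=\exp\uu$ have no eigenvalue other than $1$. Hence $\TT\cap\U(X)$ is trivial.

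If $\uu=0$, we are done. Otherwise let $s$ be a local slice of a nonzero $\partial\in\uu$. Any nonzero $\eta\in\uu$ has the same kernel as $\partial$, by Lemma~\ref{lem:kernels}(b). Therefore $\eta s\ne0$. Also $\partial\eta s=\eta\partial s=0$, whence $\eta^2s=0$. Thus
\[
\uu\to A,\qquad \eta\mapsto\eta s=\exp(\eta)s-s,
\]
is an injective linear map.

Let $W_k$ be the span of $\TT H_ks$. It contains $s$, and it is finite-dimensional by (F1). So the space $\{\eta\in\uu\mid\eta s\in W_k\}$ is finite-dimensional too. The $\TT$-homogeneous components of its elements span a finite-dimensional $\TT$-stable subspace $\uu_k\subset\uu$. The vector group $\uu_k$ acts regularly on $X$, as a product of finitely many commuting $\G_a$-actions, and hence so does $\TT\ltimes\uu_k$. By (F2),
\[
U_k=\exp\uu_k\subset\U(X)\qquad\text{and}\qquad G_k=\TT\,U_k\subset G
\]
are algebraic subgroups, and they increase with $k$.

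If $t\exp(\eta)\in H_k$ with $t\in\TT$ and $\eta\in\uu$, then $\eta s=\exp(\eta)s-s\in W_k$, so $\eta\in\uu_k$. Consequently
\[
G\cap H_k=G_k\cap H_k,\qquad \U(X)\cap H_k=U_k\cap H_k
\]
for every $k$. These equalities show that $G$ and $\U(X)$ are closed and nested.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). Then $\U(X)=\exp\uu$ is unipotent, and Proposition~\ref{prop:structure} gives (3), as well as (4) for every maximal torus. A nested group is a union of algebraic subgroups, so (3) implies (2). Finally, if (2) holds, or if (4) holds for some maximal torus, then all elements of $\U(X)$ are algebraic. Proposition~\ref{prop:nonalg} then gives (1).
\end{proof}

\end{document}
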